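\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{\mathbf{#1}}
\newcommand{\ob}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\ab{#1}^c}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\Int}[2]{I[#1,#2]}
\newcommand{\epsi}{\varepsilon}

\title[Forcing nilpotency: a short proof]{A short proof of the description of congruence lattices that force nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Aichinger determined the congruence lattices that make every finite expanded
group nilpotent. We give a short elementary proof of his theorem, in which one
extremal choice of a unary polynomial replaces the use of near-ring theory.
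The proof works for all finite algebras in congruence modular varieties.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We are concerned with the question of when nilpotency of an algebra can be read
off from its congruence lattice, given only as an abstract lattice. For finite
expanded groups, that is, finite groups with arbitrary additional operations,
the answer was found by Aichinger \cite{Ai18}. The purpose of this note is a
simpler proof of his result.

\begin{de}[{\cite[Definition~1.1]{Ai18}}]
A lattice $\ob{L}$ \emph{forces} a property in a class $K$ of algebras if the
property holds for all $\ab{B} \in K$ with $\Con(\ab{B}) \cong \ob{L}$.
\end{de}

To state the result, we fix some notation for a lattice $\ob{L}$ of finite height.
The interval $\Int{\alpha}{\beta}$ is \emph{prime}, written $\alpha \prec \beta$, if
it has exactly two elements. An element $\eta$ is \emph{meet irreducible} if
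there is a least element $\eta^+$ strictly above it. The relation
$\Int{\sigma}{\tau} \nearrow \Int{\sigma'}{\tau'}$ means that $\sigma = \tau \meet \sigma'$ and
$\tau' = \tau \join \sigma'$. The equivalence relation it generates is
\emph{projectivity}, denoted by $\leftrightsquigarrow$. For $\alpha \prec \beta$, let
\[
 \Gamma(\alpha,\beta) := \bigvee \{ \eta \mid \eta \text{ is meet irreducible and }
 \Int{\eta}{\eta^+} \leftrightsquigarrow \Int{\alpha}{\beta} \}.
\]

\begin{thm} \label{thm:nil}
Let $K$ be the class of finite expanded groups, or the class of finite algebras
in congruence modular varieties, and let $\ob{L} \cong \Con(\ab{A})$ for some
$\ab{A} \in K$. Then the following are equivalent:
\begin{enumerate}
\item \label{it:n1} $\ob{L}$ forces nilpotency in $K$.
\item \label{it:n2} $\Gamma(\alpha,\beta) = 1$ for all $\alpha \prec \beta$ in $\ob{L}$.
\end{enumerate}
\end{thm}

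For expanded groups, this is \cite[Theorem~1.3]{Ai18}. The difficult implication is
\eqref{it:n1}$\Rightarrow$\eqref{it:n2}, where one has to construct a congruence
preserving operation that destroys nilpotency. The construction in \cite{Ai18}
has two cases, according to whether a certain join irreducible congruence is
\emph{lonesome}. In the harder case it relies on the structure theory of the
near-ring of congruence preserving functions
\cite[Proposition~4.3 and Theorem~5.1]{Ai06}. Our construction needs neither
near-rings nor lonesome elements, and it has only one case. Its new step is
Lemma~\ref{lem:key}, which is proved by maximizing the preimage of one
congruence class under a unary polynomial.

Two companion results of \cite{Ai18} treat solvability and supernilpotency. They
also have direct proofs of a few lines, which we include. A \emph{splitting pair}
of $\ob{L}$ consists of $\delta < 1$ and $\epsi > 0$ such that each element of
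$\ob{L}$ is below $\delta$ or above $\epsi$.

\begin{thm}[{\cite[Theorems~1.2 and~1.4]{Ai18}}] \label{thm:other}
Let $K$ be the class of all algebras in congruence modular varieties, and let
$\ob{L} \cong \Con(\ab{A})$ for some $\ab{A} \in K$.
\begin{enumerate}
\item \label{it:solv} If $\ob{L}$ has finite height, then it forces solvability in $K$ if and only
if it has no homomorphism onto the two element lattice.
\item \label{it:snp} If $\ob{L}$ is finite, then it forces supernilpotency in $K$ if and only if
it has no splitting pair.
\end{enumerate}
\end{thm}

Sections~\ref{sec:lat} and~\ref{sec:alg} contain the argument for
Theorem~\ref{thm:nil}, and Section~\ref{sec:proofs} completes the proofs of both
theorems.

\section{Preliminaries on congruences and commutators} \label{sec:prel}

We write $a/\theta$ for the class of $a$ modulo the congruence $\theta$, and
$\Cg(a,b)$ for the congruence generated by $(a,b)$. Commutator theory for
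congruence modular varieties is developed in \cite{FM87}. We use the following
facts from it.
\begin{enumerate}
\item[(C1)] The commutator is symmetric, distributes over joins (and so is
monotone), and satisfies $[\theta,\varphi] \le \theta \meet \varphi$
\cite[Chapters~3 and~4]{FM87}.
\item[(C2)] If $t$ is a binary term operation, $(p,q) \in \theta$,
$(u,v) \in \varphi$ and $t(q,u) = t(q,v)$, then
$(t(p,u),t(p,v)) \in [\theta,\varphi]$. This is an instance of the term
condition that defines the commutator.
\end{enumerate}
Put $\lambda_1 = \gamma_1 = 1$, $\lambda_{n+1} = [1,\lambda_n]$ and
$\gamma_{n+1} = [\gamma_n,\gamma_n]$. The algebra is \emph{nilpotent} if some
$\lambda_n$ is $0$, and \emph{solvable} if some $\gamma_n$ is $0$.

A \emph{Mal'cev term} is a term $d$ satisfying $d(x,y,y) = d(y,y,x) = x$. In an
expanded group, $x-y+z$ is one. By \cite[Theorem~6.2]{FM87}, every nilpotent
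algebra in a congruence modular variety has one; we need this only for the
second class in Theorem~\ref{thm:nil}. An algebra with a Mal'cev term generates
a congruence modular variety, its congruences permute, and
\begin{equation} \label{eq:cg}
 \Cg(a,b) = \{ (g(a),g(b)) \mid g \text{ is a unary polynomial function} \}.
\end{equation}
Indeed, the right hand side is the subuniverse of the square generated by
$(a,b)$ and the diagonal. It is symmetric and transitive, as one sees by
applying $d$ to $(x,x),(x,y),(y,y)$ and to $(x,y),(y,y),(y,z)$.

As in \cite{Ai18}, $\cc{A}$ denotes the expansion of $\ab{A}$ by all congruence
preserving operations. It has the same congruences as $\ab{A}$. Each of the three
classes $K$ in Section~\ref{sec:intro} contains $\cc{A}$ whenever it contains
$\ab{A}$, because Day terms, which characterize congruence modularity, persist in
expansions. Operations of $\cc{A}$ will be obtained by the following device of
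Aichinger, Lazi\'c and Mudrinski.

\begin{lem}[cf.\ {\cite[Proposition~3.1]{ALM16}}] \label{lem:glue}
Let $\delta, \epsi \in \Con(\ab{A})$ be such that every congruence is below
$\delta$ or above $\epsi$. Suppose that $f : A^n \to A$ takes its values in one
$\epsi$-class, and that on each product of $n$ classes of $\delta$, it agrees
with some polynomial function. Then $f$ is congruence preserving.
\end{lem}
\emph{Proof:} A congruence above $\epsi$ relates any two values of $f$. Two
tuples that are related by a congruence below $\delta$ lie in the same product of
$\delta$-classes, and there $f$ is a polynomial function. \qed

\section{A tool from lattice theory} \label{sec:lat}

Let $\ob{L}$ be a finite modular lattice, and let $\alpha \prec \beta$. We denote
by $P$ the set of all intervals projective to $\Int{\alpha}{\beta}$. They are prime
by Dedekind's transposition principle \cite[2.27]{MMT87}. We set
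\[
 \Gamma := \Gamma(\alpha,\beta), \qquad
 \Delta := \bigwedge \{ \theta \in \ob{L} \mid \theta \not\le \Gamma \},
\]
so that every element of $\ob{L}$ is below $\Gamma$ or above $\Delta$. The next
lemma is a variant of \cite[Propositions~4.1 and~4.5]{Ai18}.

\begin{lem} \label{lem:lat}
Let $\Int{\sigma}{\tau} \in P$.
\begin{enumerate}
\item \label{it:l1} We have $\sigma \le \Gamma$.
\item \label{it:l2} If $\rho$ is minimal with $\rho \le \tau$ and $\rho \not\le \sigma$, then
$\Int{\rho \meet \sigma}{\rho} \in P$ and $\rho \le \Delta$.
\end{enumerate}
\end{lem}
\emph{Proof:} \eqref{it:l1} Let $\eta$ be maximal with $\sigma \le \eta$ and
$\tau \not\le \eta$. Every element strictly above $\eta$ is above $\tau$, so $\eta$
is meet irreducible with $\eta^+ = \eta \join \tau$. Since $\sigma \prec \tau$, we
also have $\eta \meet \tau = \sigma$. Hence
$\Int{\sigma}{\tau} \nearrow \Int{\eta}{\eta^+}$, and $\sigma \le \eta \le \Gamma$.

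\eqref{it:l2} Let $\rho' := \rho \meet \sigma$. From $\rho \join \sigma = \tau$, we get
$\Int{\rho'}{\rho} \nearrow \Int{\sigma}{\tau}$, and so $\Int{\rho'}{\rho} \in P$. To
prove $\rho \le \Delta$, we show that $\rho \not\le \theta$ implies
$\theta \le \Gamma$. If $\rho \not\le \theta$, then $\rho \meet \theta \le \rho'$ by the
minimality of $\rho$, and modularity gives
$\rho \meet (\rho' \join \theta) = \rho' \join (\rho \meet \theta) = \rho'$. Thus
$\Int{\rho'}{\rho} \nearrow \Int{\rho' \join \theta}{\rho \join \theta}$. Applying
\eqref{it:l1} to the latter interval yields
$\theta \le \rho' \join \theta \le \Gamma$. \qed

\section{Algebras} \label{sec:alg}

\subsection{The lattice condition}

For the easy half of Theorem~\ref{thm:nil}, we use the argument of
\cite[Lemmas~3.4 and~3.5]{Ai18}.

\begin{lem} \label{lem:easy}
Let $\ab{B}$ be a finite algebra in a congruence modular variety, and let
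$\alpha \prec \beta$ in $\Con(\ab{B})$. Then $[\Gamma(\alpha,\beta),\beta] \le \alpha$.
\end{lem}
\emph{Proof:} If $\Int{\sigma}{\tau} \nearrow \Int{\sigma'}{\tau'}$, then by (C1), each
congruence $\theta$ satisfies
\[
 [\theta,\tau'] \le \sigma' \iff [\theta,\tau] \le \sigma' \iff
 [\theta,\tau] \le \sigma' \meet \tau = \sigma.
\]
Hence if $\Int{\eta}{\eta^+} \leftrightsquigarrow \Int{\alpha}{\beta}$, then
$[\eta,\eta^+] \le \eta$ implies $[\eta,\beta] \le \alpha$. Now take the join over
all such $\eta$. \qed

\subsection{Nonnilpotent expansions}

In this subsection, $\ab{A}$ is a finite algebra with a Mal'cev term $d$, we fix
$\alpha \prec \beta$ in $\Con(\ab{A})$, and $P$, $\Gamma$, $\Delta$ are as in
Section~\ref{sec:lat}. We choose $o \in A$ with $o/\alpha \ne o/\beta$ and put
$D := o/\Delta$. Let $N$ be the set of unary polynomial functions that fix $o$.
Each of them maps $o/\theta$ into itself, for every congruence $\theta$.

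We say that $e \in N$ \emph{detects} $\Int{\sigma}{\tau}$ if
$e(o/\tau) \not\subseteq o/\sigma$, and we call $e$ \emph{active} if it detects some
interval in $P$. The identity map is active by the choice of $o$. The first item
of the next lemma is a standard property of projective intervals
(cf.\ \cite[Section~3]{Ro23}).

\begin{lem} \label{lem:active}
Let $e \in N$ be active, and let $\Int{\sigma}{\tau} \in P$.
\begin{enumerate}
\item \label{it:a1} The function $e$ detects $\Int{\sigma}{\tau}$.
\item \label{it:a2} For each congruence $\xi$ with $\xi \le \tau$ and $\xi \not\le \sigma$, there is
$b \in o/\xi$ such that $e(b) \in D \setminus (o/\sigma)$.
\end{enumerate}
\end{lem}
\emph{Proof:} \eqref{it:a1} It suffices to show that whenever
$\Int{\mu}{\nu} \nearrow \Int{\mu'}{\nu'}$, the function $e$ detects both intervals
or neither. Since $\nu' = \nu \circ \mu'$, every element of $o/\nu'$ is congruent
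modulo $\mu'$ to an element of $o/\nu$. Therefore $e(o/\nu') \subseteq o/\mu'$ if and
only if $e(o/\nu) \subseteq o/\mu'$. As $e(o/\nu) \subseteq o/\nu$ and
$\nu \meet \mu' = \mu$, this is equivalent to $e(o/\nu) \subseteq o/\mu$.

\eqref{it:a2} Let $\rho$ be minimal with $\rho \le \xi$ and $\rho \not\le \sigma$. By
Lemma~\ref{lem:lat}\eqref{it:l2}, we have $\rho \le \Delta$ and
$\Int{\rho \meet \sigma}{\rho} \in P$. So \eqref{it:a1} provides $b \in o/\rho$ with
$e(b) \notin o/(\rho \meet \sigma)$. Since $e(b) \in o/\rho$, it follows that
$e(b) \in D$ and $e(b) \notin o/\sigma$. \qed

\medskip
We come to the main step. The extremal choice made in it is modelled on the
minimal sets of Hobby and McKenzie \cite[Chapter~2]{HM88} and is related to
Bulatov's collapsing polynomials \cite[Section~5]{Bu20}. No result of either
theory is used.

\begin{lem} \label{lem:key}
There is an active $e \in N$ such that $e^{-1}(D)$ is a union of $\Gamma$-classes.
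\end{lem}
\emph{Proof:} Among the active functions, we choose $e$ such that
$S := e^{-1}(D)$ is maximal. By definition, $\Gamma$ is a join of lower endpoints of
intervals in $P$, and so it is the transitive closure of their union. It is
therefore enough to take $\Int{\sigma}{\tau} \in P$, $y \in S$ and
$x \equiv_\sigma y$, and to prove $x \in S$.

Lemma~\ref{lem:active}\eqref{it:a2} with $\xi = \tau$ gives $b \in o/\tau$ such that
$e(b) \in D \setminus (o/\sigma)$. Let
\[
 z := d(e(x),e(y),e(b)).
\]
Since $e(x) \equiv_\sigma e(y) \equiv_\Delta e(b)$, the Mal'cev identities yield
\[
 z \equiv_\sigma e(b) \qquad\text{and}\qquad z \equiv_\Delta e(x).
\]
The first relation shows that $\Cg(o,z)$ is below $\tau$ but not below $\sigma$.
By Lemma~\ref{lem:active}\eqref{it:a2} with $\xi = \Cg(o,z)$, the class
$o/\Cg(o,z)$ contains an element $c \in D \setminus (o/\sigma)$. By \eqref{eq:cg},
there is $g \in N$ with $g(z) = c$. Applying $g$ to the two relations, we obtain
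\[
 g(e(b)) \equiv_\sigma c \notin o/\sigma \qquad\text{and}\qquad
 g(e(x)) \equiv_\Delta c \in D.
\]
Thus $g \circ e$ is active and maps $x$ into $D$. It also maps $S$ into $D$, because
$g(D) \subseteq D$. The maximality of $S$ now gives $x \in S$. \qed

\begin{thm} \label{thm:cent}
Let $\rho$ be a minimal congruence with $\rho \le \beta$ and $\rho \not\le \alpha$.
Then $[\theta,\rho]_{\cc{A}} = \rho$ for every congruence $\theta \not\le \Gamma$.
\end{thm}
\emph{Proof:} We take $e$ from Lemma~\ref{lem:key}, pick
$(p,q) \in \theta \setminus \Gamma$, and define
\[
 f(x,y) := \begin{cases}
   e(y) & \text{if } x \in p/\Gamma \text{ and } e(y) \in D, \\
   o    & \text{otherwise.}
 \end{cases}
\]
All values of $f$ lie in $D$. By Lemma~\ref{lem:key}, on each product of two
$\Gamma$-classes, $f$ is either $(x,y) \mapsto e(y)$ or constant. Hence $f$ is an
operation of $\cc{A}$ by Lemma~\ref{lem:glue}, applied to $\Gamma$ and $\Delta$.

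Lemma~\ref{lem:active}\eqref{it:a2} with $\xi = \rho$ gives $b \in o/\rho$ such that
$e(b) \in D \setminus (o/\alpha)$. As $f(q,o) = o = f(q,b)$, condition (C2) yields
\[
 (o,e(b)) = (f(p,o),f(p,b)) \in [\theta,\rho]_{\cc{A}}.
\]
So $[\theta,\rho]_{\cc{A}}$ is below $\rho$ but not below $\alpha$, and by
minimality it equals $\rho$. \qed

\medskip
Together with Lemma~\ref{lem:easy}, this shows that $\Gamma(\alpha,\beta)$ is the
largest $\theta$ with $[\theta,\beta]_{\cc{A}} \le \alpha$. Thus the formula for
centralizers in \cite[Theorem~6.5]{Ai18}, proved there for finite expanded groups,
holds for every finite algebra with a Mal'cev term.

\section{Proofs of the results stated in the introduction} \label{sec:proofs}

\emph{Proof of Theorem~\ref{thm:nil}:}
\eqref{it:n2}$\Rightarrow$\eqref{it:n1}: Let $\ab{B} \in K$ with
$\Con(\ab{B}) \cong \ob{L}$, and let $1 = \beta_1 \succ \dots \succ \beta_k = 0$ be a
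maximal chain of congruences. By Lemma~\ref{lem:easy},
$[1,\beta_i] \le \beta_{i+1}$ for $i < k$. Hence $\lambda_k = 0$.

\eqref{it:n1}$\Rightarrow$\eqref{it:n2}: By assumption, both $\ab{A}$ and $\cc{A}$ are
nilpotent. In particular, $\ab{A}$ has a Mal'cev term. If
$\Gamma(\alpha,\beta) \ne 1$ for some $\alpha \prec \beta$, then
Theorem~\ref{thm:cent} with $\theta = 1$ provides $\rho \ne 0$ with
$[1,\rho]_{\cc{A}} = \rho$. By induction, $\lambda_n \ge \rho$ in $\cc{A}$ for all $n$,
a contradiction. \qed

\medskip
The two operations used in the remaining proofs come from
\cite[Lemma~6.2 and Theorem~6.7]{Ai18}. The argument with atoms in the last
proof is that of Aichinger and Mudrinski \cite[Lemma~3.3]{AM13}.

\medskip
\emph{Proof of Theorem~\ref{thm:other}\eqref{it:solv}:}
Suppose that $\ab{B} \in K$ with $\Con(\ab{B}) \cong \ob{L}$ is not solvable. Then
$(\gamma_n)$ stabilizes at some $\beta \neq 0$ with $[\beta,\beta] = \beta$. Take
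$\alpha \prec \beta$, and let $\rho$ be minimal with $\rho \le \beta$ and
$\rho \not\le \alpha$. Since $\beta = \alpha \join \rho$, we have
$\beta = [\beta,\beta] \le \alpha \join [\rho,\rho]$, and so
$[\rho,\rho] \not\le \alpha$. If $\rho \not\le \theta$ and $\rho \not\le \varphi$, then
minimality gives
\[
 [\rho,\theta \join \varphi] \le (\rho \meet \theta) \join (\rho \meet \varphi) \le \alpha,
\]
and therefore $\rho \not\le \theta \join \varphi$. Hence the map that sends $\theta$ to
$1$ if $\theta \ge \rho$, and to $0$ otherwise, is a homomorphism onto the two
element lattice.

Conversely, let $h$ be such a homomorphism on $\Con(\ab{A})$. Let $\delta$ be the
largest element of $h^{-1}(0)$, let $\epsi$ be the least element of $h^{-1}(1)$,
and pick $(a,b) \in \epsi \setminus \delta$. Put $f(x,y) := b$ if
$x,y \in b/\delta$, and $f(x,y) := a$ otherwise. By Lemma~\ref{lem:glue}, $f$ is an
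operation of $\cc{A}$. We have $f(a,a) = f(a,b) = f(b,a) = a$ and $f(b,b) = b$, so
by (C2), $(a,b) \in \gamma_n$ implies $(a,b) \in \gamma_{n+1}$ in $\cc{A}$. Thus
$\cc{A}$ is not solvable. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:other}\eqref{it:snp}:}
An algebra is \emph{supernilpotent} if Bulatov's $n$-ary commutator
$[1,\dots,1]$ \cite{Bu01} is $0$ for all large $n$. In a congruence modular
variety, $[\theta_1,\dots,\theta_n]$ is below each $\theta_i$ and distributes over
joins in each argument \cite{Mo18}. We may assume $|\ob{L}| > 1$.

Suppose that $\ob{L}$ has no splitting pair, and let $\ab{B} \in K$ with
$\Con(\ab{B}) \cong \ob{L}$. For any large $n$, list all atoms as
$\epsi_1,\dots,\epsi_n$, allowing repetitions. For each $i$, the join of all
$\theta \not\ge \epsi_i$ is $1$, since otherwise it would form a splitting pair with
$\epsi_i$. Hence $[1,\dots,1]$ is a join of commutators
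$[\theta_1,\dots,\theta_n]$ with $\theta_i \not\ge \epsi_i$ for all $i$. Such a
commutator lies above no atom, and so it is $0$.

Conversely, let $(\delta,\epsi)$ be a splitting pair of $\Con(\ab{A})$, and pick
$(a,b) \in \epsi$ with $a \ne b$ and $y \notin a/\delta$. For $n \ge 2$, put
$f(x_1,\dots,x_n) := a$ if some $x_i$ lies in $a/\delta$, and
$f(x_1,\dots,x_n) := b$ otherwise. By Lemma~\ref{lem:glue}, $f$ is an operation of
$\cc{A}$. On $\{a,y\}^n$, it takes the value $a$, except that $f(y,\dots,y) = b$.
The term condition defining the $n$-ary commutator now gives
$(a,b) \in [1,\dots,1]_{\cc{A}}$. Thus $\cc{A}$ is not supernilpotent. \qed

\section{An open problem}

Apart from chain conditions in the congruence lattice, the proof of
Theorem~\ref{thm:nil} uses finiteness only once, for the choice of $e$ in
Lemma~\ref{lem:key}.

\begin{prb}
Does Theorem~\ref{thm:nil} remain true when $K$ is the class of all algebras in
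congruence modular varieties and $\ob{L}$ has finite height?
\end{prb}

\begin{thebibliography}{MMT87}

\bibitem[Aic06]{Ai06}
E.~Aichinger, \emph{The near-ring of congruence preserving functions on an
expanded group}, J. Pure Appl. Algebra \textbf{205} (2006), 74--93.

\bibitem[Aic18]{Ai18}
E.~Aichinger, \emph{Congruence lattices forcing nilpotency}, J. Algebra Appl.
\textbf{17} (2018), no.~2, 1850033. Statement numbers refer to
arXiv:1610.01800.

\bibitem[ALM16]{ALM16}
E.~Aichinger, M.~Lazi\'c, and N.~Mudrinski, \emph{Finite generation of
congruence preserving functions}, Monatsh. Math. \textbf{181} (2016), no.~1,
35--62.

\bibitem[AM13]{AM13}
E.~Aichinger and N.~Mudrinski, \emph{Sequences of commutator operations}, Order
\textbf{30} (2013), no.~3, 859--867.

\bibitem[Bul01]{Bu01}
A.~Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to
General Algebra 13, Heyn, Klagenfurt, 2001, pp.~41--54.

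\bibitem[Bul20]{Bu20}
A.~Bulatov, \emph{Separation of congruence intervals and implications},
arXiv:2007.07237, 2020.

\bibitem[FM87]{FM87}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular
varieties}, London Math. Soc. Lecture Note Ser., vol.~125, Cambridge University
Press, 1987.

\bibitem[HM88]{HM88}
D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemp.
Math., vol.~76, American Mathematical Society, 1988.

\bibitem[MMT87]{MMT87}
R.~McKenzie, G.~McNulty, and W.~Taylor, \emph{Algebras, lattices, varieties,
volume~I}, Wadsworth \& Brooks/Cole, Monterey, 1987.

\bibitem[Moo18]{Mo18}
A.~Moorhead, \emph{Higher commutator theory for congruence modular varieties},
J. Algebra \textbf{513} (2018), 133--158.

\bibitem[Ros23]{Ro23}
B.~Rossi, \emph{On polynomial completeness properties of finite Mal'cev
algebras}, arXiv:2309.04310, 2023.

\end{thebibliography}
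\end{document}
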